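\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{ifpart}{Sufficiency}
\newtheorem*{onlyifpart}{Necessity}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\principle}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Ranking rules by the probability of satisfying axioms:\\ an ordinal characterisation and its exact scope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
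\maketitle

\begin{abstract}
\cite{bardier} characterised a measure of the performance of rules, based on the probabilities with which they satisfy sets of axioms, by continuity and two cardinal principles. We show that continuity is redundant, and that both principles can be replaced by ordinal ones if the measure respects the comparison of rules by inclusion. With no continuity assumption, we obtain:
\begin{itemize}
\item an ordinal characterisation of the induced ranking of rules, up to the scale of valuations, which holds exactly when there are at least three axioms, and
\item a necessary and sufficient condition for the characterisation to hold when axioms are logically related or can be satisfied to several levels.
\end{itemize}
\end{abstract}

\section{Introduction}

When no rule satisfies all the axioms a designer cares about, she can still ask how often each rule satisfies each combination of them. \cite{bardier} proposes to aggregate these probabilities with a capacity expressing the value of each combination. His \textit{weighted Möbius performance measure} is the expected value of the set of axioms that the rule satisfies. His main theorem (Theorem 1 there) states that it is the only measure, continuous in the capacity, that satisfies \textit{same contribution---same impact} and \textit{expected valuation for single-axiom-reducible problems}.

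The first of these principles equates differences of performance. The second prescribes, for a family of simple problems, the product of a probability and a valuation. A designer, however, uses the measure to choose between rules, and her choices do not reveal differences of performance. She may also doubt that probabilities should enter linearly, which the second principle takes for granted in the simple problems. We ask whether the criterion can be derived from requirements on the \textit{ranking} of rules alone.

\begin{example}\label{ex:intro}
For two rules, the array gives the probability of satisfying a given set of axioms and no other axiom:
\[
\begin{matrix}
 & a_1 & a_2 & a_3 & a_1a_2 & a_1a_3 & a_2a_3 & a_1a_2a_3\\
\boldsymbol{\alpha} & 0.3 & 0 & 0 & 0.4 & 0 & 0 & 0.3\\
\boldsymbol{\beta} & 0 & 0 & 0.1 & 0.4 & 0.5 & 0 & 0
\end{matrix}
\]
Suppose that the designer revises the value of $a_1a_2$, and nothing else. Bardier requires the two performances to move by the same amount. We only require the ranking of the two rules to stay the same.
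\end{example}

\textbf{(1)} \textit{Ranking rules.} We combine the requirement of Example \ref{ex:intro} with two others. Satisfying more axioms on some instances is never a disadvantage, and two equally valued combinations are equally good when obtained for sure. With three or more axioms, a measure has these properties if and only if it ranks rules as the weighted Möbius measure does, after one monotone change of scale is applied to all valuations (Theorem \ref{th:main}). Additivity across combinations and linearity in probabilities are thus conclusions. The statement is false for one or two axioms. If the ordinal content of Bardier's second principle is kept in full, then no change of scale is possible, any number of axioms is allowed, and the ranking need not be assumed to have a numerical representation (Theorem \ref{th:ev}).

\textbf{(2)} \textit{Related and graded axioms.} Bardier's theorem treats every combination of axioms as possible, and satisfaction at an instance as all or nothing. We allow the possible patterns of satisfaction to form any finite partially ordered set with a least element. We determine exactly the ordered sets on which each of the two characterisations holds (Theorems \ref{th:poset} and \ref{th:ev}).

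Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} sets out the model. Questions \textbf{(1)} and \textbf{(2)} are treated in Sections \ref{sec:rank} and \ref{sec:poset}. Section \ref{sec:disc} considers restricted sets of valuations. All proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

The model, the weighted Möbius measure and the two cardinal principles are due to \cite{bardier}. One of his motivations is to complete the partial order that compares, by inclusion, the sets of instances at which rules violate axioms, as in \cite{pathak}. We use consistency with this order as a principle. On capacities and Möbius inversion, see \cite{rota} and \cite{grabisch}.

Our main principle is a relative of the replacement separability of \cite{machina} in the theory of choice under risk. That separable but non-linear probability weights conflict with dominance goes back to \cite{fishburn} and \cite{kt}. The closest result we know of is that of \cite{mononen}: a decision maker who cancels common outcomes in lotteries with the same probability tree, and respects first-order stochastic dominance, maximises expected utility. The primitive there is a preference over lotteries. Here there is a separate ranking for each valuation, the combinations are fixed and finite in number, valuations must increase with inclusion, and dominance is only imposed along inclusion. In particular, we do not assume that a rule is judged by the lottery over values that it induces. This has to be proved, and Theorem \ref{th:poset} shows that the conclusion depends on the order structure.

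The idea that numerical representability can replace continuity for a translation-invariant order appears in the study of weighted utilitarianism by \cite{mitra}. Lemma \ref{lem:linear} is a version of it for a triangle, and its last step is the classical argument against representing lexicographic orders (\cite{debreu}). We include its proof for completeness.

\section{Collections of probabilities and valuations}\label{sec:model}

Let $A$ be a set of $J\geq1$ axioms, and let $Q$ be the set of non-empty subsets of $A$. We call its elements \textbf{patterns}, and write $\leq$ for inclusion and $<$ for strict inclusion.

Given a probability measure on instances, a rule is described by the collection $p=(p_S)_{S\in Q}$, where $p_S$ is the probability that it satisfies all the axioms in $S$. The \textbf{contribution} $\alpha_S$ is the probability that it satisfies these axioms and no other. Thus
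\[
p_S=\sum_{T\geq S}\alpha_T,\qquad \alpha_S=\sum_{T\geq S}(-1)^{|T\setminus S|}p_T .
\]
We identify a collection with its vector of contributions, so that the \textbf{set of collections} is
\[
\Delta=\Big\{\alpha\in\R_+^Q:\ |\alpha|\leq1\Big\},\qquad\text{where } |\alpha|=\sum_{S\in Q}\alpha_S .
\]
With probability $1-|\alpha|$, no axiom is satisfied. We write $e_S$ for the unit vector of $S$. The collection $\lambda e_S$ is the single-axiom-reducible problem that Bardier denotes by $p^{\lambda,S}$.

The \textbf{set of valuations}, or capacities, is
\[
U=\big\{u\in\R_+^Q:\ u_S\leq u_T\text{ whenever }S\leq T\big\}.
\]
The valuation equal to $1$ at every pattern is denoted by $\one$. A \textbf{measure} is a mapping $m:U\times\Delta\to\R$ such that $m(\zero,\alpha)=0$ for all $\alpha$.\footnote{Bardier also requires $m\geq0$. We do not need this, and all our counterexamples satisfy it.} The \textbf{weighted Möbius measure} is
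\[
\ddot m(u,\alpha)=\sum_{S\in Q}u_S\alpha_S .
\]

A \textbf{ranking criterion} is a family $(\succsim_u)_{u\in U}$ of complete and transitive relations on $\Delta$ such that $\succsim_{\zero}$ is total indifference. A measure induces one: $\alpha\succsim_u\beta$ if and only if $m(u,\alpha)\geq m(u,\beta)$. We say that a measure satisfies a principle on rankings if the induced criterion does.

\section{How to rank rules?}\label{sec:rank}

\subsection{The cardinal principles}

In our notation, Bardier's principles read as follows.

\principle{Same contribution---same impact (SI)}
Let $u,u'\in U$ differ only at $S$, and let $\alpha,\beta\in\Delta$ satisfy $\alpha_S=\beta_S$. Then
\[
m(u',\alpha)-m(u,\alpha)=m(u',\beta)-m(u,\beta).
\]

\principle{Expected valuation for single-axiom-reducible problems (EV)}
Let $u\in U$, $S\in Q$ and $\lambda\in[0,1]$. Then $m(u,\lambda e_S)=\lambda u_S$.
\bigskip

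A first, elementary, observation is that his third hypothesis, continuity in $u$, can be dropped.

\begin{proposition}\label{prop:cont}
A measure satisfies SI and EV if and only if it is $\ddot m$.
\end{proposition}

\textbf{Remark:} The appendix of \cite{bardier} offers an example meant to show that continuity is needed. It adds to $\ddot m$ a term $b^p$ at strictly monotonic capacities and $4b^p$ at the others, where $b^p=0$ at single-axiom-reducible problems and $b^p>0$ elsewhere. For $J\geq2$, this mapping does not vanish at $u=\zero$. It also violates SI when a change in one coordinate makes a capacity strictly monotonic.

\subsection{The ordinal principles}

Under SI, the difference $m(u,\alpha)-m(u,\beta)$ does not depend on $u_S$ when $\alpha_S=\beta_S$. We ask this only of its sign.

\principle{Same contribution---same ranking (SR)}
Let $u,u'\in U$ differ only at $S$, and let $\alpha,\beta\in\Delta$ satisfy $\alpha_S=\beta_S$. Then
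\[
\alpha\succsim_u\beta\iff\alpha\succsim_{u'}\beta .
\]

Of EV we keep one consequence, which involves no trade-off between probability and value.

\principle{Equal treatment (ET)}
Let $u\in U$ and $S,T\in Q$ be such that $u_S=u_T$. Then $e_S\sim_u e_T$.
\bigskip

Finally, suppose that at every instance one rule satisfies all the axioms that another rule satisfies. Its collection is then obtained from that of the other by finitely many moves of probability to larger sets of axioms. The next principle says that the ranking extends this comparison.

\principle{Inclusion monotonicity (IM)}
Let $u\in U$, $\alpha,\beta\in\Delta$ and $\varepsilon>0$. If $\beta=\alpha+\varepsilon e_T$ for some $T$, or $\beta=\alpha+\varepsilon(e_T-e_S)$ for some $S<T$, then $\beta\succsim_u\alpha$.

\subsection{Characterisation of the ranking}

We say that a measure is of \textbf{Möbius type} if there is a non-decreasing function $\phi:\R_+\to\R_+$, with $\phi(0)=0$, such that, for all $u\in U$ and all $\alpha,\beta\in\Delta$,
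\[
\alpha\succsim_u\beta\iff\sum_{S\in Q}\phi(u_S)\,\alpha_S\geq\sum_{S\in Q}\phi(u_S)\,\beta_S .
\]
The same $\phi$ serves for all patterns and all valuations.

\begin{theorem}\label{th:main}
Let $J\geq3$. A measure satisfies
\begin{itemize}
\item same contribution---same ranking,
\item equal treatment, and
\item inclusion monotonicity
\end{itemize}
if and only if it is of Möbius type. The function $\phi$ is unique up to a positive factor, and the three principles are independent. For $J\leq2$ the equivalence is false.
\end{theorem}

The failure for two axioms is not due to a lack of regularity.

\begin{example}\label{ex:two}
Let $A=\{a_1,a_2\}$ and
\[
m(u,\alpha)=u_{a_1}\alpha_{a_1}^2+u_{a_2}\alpha_{a_2}^2+u_A\big(2\alpha_A-\alpha_A^2\big).
\]
This measure satisfies SI, and $m(u,e_S)=u_S$. It satisfies IM because $2u_A(1-\alpha_A)\geq2u_{a_i}\alpha_{a_i}\geq0$. Under the valuation $\one$ it ranks $\frac12e_A$ strictly above $\frac12e_{a_1}$, so it is not of Möbius type.
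\end{example}

The function $\phi$ appears because nothing in the three principles fixes the scale on which valuations are expressed. The following principle does so, again in terms of rankings only.

\principle{Interval scale (IS)}
Let $u\in U$. If $u_S>u_T$, then $e_S\succ_u e_T$. If $u'=\kappa u+t\one$, with $\kappa>0$ and $t\geq0$, then $\succsim_u$ and $\succsim_{u'}$ coincide on $\{\alpha\in\Delta:|\alpha|=1\}$.

\begin{corollary}\label{cor:scale}
Let $J\geq3$, and let $m$ be a measure satisfying IM.
\begin{enumerate}
\item[(i)] It induces the same rankings as $\ddot m$ if and only if it satisfies SR, ET and IS.
\item[(ii)] It equals $\ddot m$ if and only if it satisfies SR and those instances of EV in which $\lambda=1$ or $S=A$.
\item[(iii)] It equals $\ddot m$ if and only if it satisfies SI and those instances of EV in which $\lambda=1$.
\end{enumerate}
\end{corollary}

\textbf{Remark:} IM is not among Bardier's hypotheses, although it follows from them. It cannot be dropped once SI is weakened to SR, even if EV and continuity are kept: consider $\big(\sum_S(u_S\alpha_S)^2\big)^{1/2}$.

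\section{Which structures of axioms support the characterisation?}\label{sec:poset}

If one axiom implies another, or if some axioms never hold together, only some subsets of $A$ can occur. If satisfaction is recorded on a finite scale for each axiom, a pattern is a vector of levels. To cover these cases, let $(Q,\leq)$ now be \textit{any non-empty finite partially ordered set}. As before, the remaining probability $1-|\alpha|$ goes to a null pattern, which lies below all others and is not counted in $Q$. The definitions of $\Delta$, $U$, $\ddot m$ and of the principles are unchanged.

A \textbf{component} of $Q$ is a connected component of the graph that joins comparable patterns. Consider three conditions:
\begin{itemize}
\item[\textbf{(C1)}] every component contains a chain $R<S<T$;
\item[\textbf{(C2)}] there are a minimal pattern $R$ and a non-minimal pattern $X$ such that $R\not\leq X$;
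\item[\textbf{(C3)}] either $Q$ has a greatest element, or there are a maximal pattern $X$ and a non-maximal pattern $Y$ such that $Y\not\leq X$.
\end{itemize}

\begin{theorem}\label{th:poset}
The measures on $Q$ satisfying SR, ET and IM are exactly the measures of Möbius type if and only if (C1), (C2) and (C3) hold. In that case, $\phi$ is unique up to a positive factor.
\end{theorem}

When $Q$ has a greatest element, (C2) implies the other two conditions, and so it alone decides the matter.

More structures are covered if ET is replaced by the full ordinal content of EV at each valuation.

\principle{Ordinal expected valuation (OEV)}
Let $u\in U$, $S,T\in Q$ and $\lambda,\mu\in[0,1]$. Then $\lambda e_S\succsim_u\mu e_T$ if and only if $\lambda u_S\geq\mu u_T$.

\begin{theorem}\label{th:ev}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] the only ranking criterion satisfying SR, OEV and IM is the one induced by $\ddot m$;
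\item[(ii)] the only measure satisfying SR, EV and IM is $\ddot m$;
\item[(iii)] $|Q|\neq2$ and (C3) holds.
\end{enumerate}
In particular, (i) and (ii) hold in the model of Section \ref{sec:model} for every $J\geq1$.
\end{theorem}

\begin{example}
Let $A=\{a_1,a_2,a_3\}$. If $a_1$ implies $a_2$, then $Q=\{a_2,a_3,a_1a_2,a_2a_3,A\}$. Since $a_3\not\leq a_1a_2$, both characterisations hold. If $a_3$ also implies $a_2$, then $Q=\{a_2,a_1a_2,a_2a_3,A\}$. Now (C2) fails, and only the characterisation of Theorem \ref{th:ev} holds.
\end{example}

\begin{example}
Suppose that all combinations can occur except $A$ itself, with $J\geq2$. The characterisation of Theorem \ref{th:poset} holds if and only if $J\geq4$, and that of Theorem \ref{th:ev} if and only if $J\geq3$.
\end{example}

\begin{example}
Suppose that axiom $a$ is satisfied to a level in $\{0,\dots,k_a\}$, with $k_a\geq1$. Then $Q$ is the set of non-zero vectors of levels, ordered coordinate-wise. The characterisation of Theorem \ref{th:poset} holds if and only if $J\geq3$, or $J=2$ and some $k_a$ is at least $2$. The order on $Q$ does not compare levels of different axioms. For finite scales, this is one way of incorporating the intensity of violations, a question raised in the conclusion of \cite{bardier}.
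\end{example}

\section{Discussion: robustness with respect to the set of valuations}\label{sec:disc}

We return to $Q=2^A\setminus\{\emptyset\}$. When a measure is defined only for a subset of $U$, the principles are imposed only on valuations in that subset.

Bardier singles out the set $U_{sa}$ of \textbf{super-additive} valuations, those with $u_{S\cup T}\geq u_S+u_T$ for disjoint $S$ and $T$, which describe complementary axioms. Our proof relies on positive constant valuations, which do not belong to $U_{sa}$. The conclusion nevertheless survives.

\begin{proposition}\label{prop:sa}
Let $J\geq3$. A measure on $U_{sa}\times\Delta$ satisfies SR, ET and IM if and only if it is of Möbius type.
\end{proposition}

For the cardinal principles, every set $V\subseteq U$ can be treated. Call two valuations \textbf{linked in $V$} if they are joined by a finite sequence in $V$ whose consecutive terms differ at one pattern at most.

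\begin{proposition}\label{prop:domain}
A mapping $m:V\times\Delta\to\R$ satisfies SI and EV if and only if $m=\ddot m+b$, where $b(u,\lambda e_S)=0$ for all $u,\lambda,S$, and $b(u,\cdot)=b(u',\cdot)$ whenever $u$ and $u'$ are linked in $V$. Hence, if $J\geq2$ and $\zero\in V$, then $\ddot m$ is the only measure satisfying SI and EV if and only if every valuation in $V$ is linked to $\zero$.
\end{proposition}

By Lemma \ref{lem:path} below, the condition holds for $U$ and for $U_{sa}$. It fails for sub-additive valuations, among which $\zero$ is linked only to itself.

\section{Conclusion}

With at least three axioms, the weighted Möbius ranking rests on requirements that can be checked on a designer's comparisons of rules. Neither continuity, nor comparable differences of performance, nor linearity in probabilities has to be postulated. The conditions on the number of axioms and on their logical structure are exact.

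We have kept the set of patterns finite and the rankings complete. Continuous scales of intensity, and the incomplete rankings that arise when the distribution of instances is ambiguous, are not covered.

\section{Appendix}

Unless otherwise stated, $Q$ is any non-empty finite partially ordered set. We fix an \textbf{increasing list} of $Q$, that is, one in which $S$ precedes $T$ whenever $S<T$. For $D\subseteq Q$, let $\up D=\{T:T\geq S\text{ for some }S\in D\}$. A set $F$ is an \textbf{up-set} if $\up F=F$. We write $\one_F$ for the indicator of $F$, and put $\alpha(F)=\sum_{S\in F}\alpha_S$ and $D(\alpha,\beta)=\{S:\alpha_S\neq\beta_S\}$. The bracket $[\,\cdot\,]$ equals $1$ if the statement inside it is true, and $0$ otherwise.

\subsection{Changing valuations one pattern at a time}

\begin{lemma}\label{lem:path}
Any $u,u'\in U$ are linked in $U$ by a sequence that leaves unchanged every coordinate at which $u$ and $u'$ agree. The same holds in $U_{sa}$.
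\end{lemma}

\begin{proof}
Let $w=\min(u,u')$, coordinate-wise. Then $w\in U$. Replace $u_S$ by $w_S$ along the increasing list, and let $v$ be an intermediate vector. Let $S<T$. If $T$ has been treated, so has $S$, and $v_S=w_S\leq w_T=v_T$. Otherwise $v_S\leq u_S\leq u_T=v_T$. Thus $v\in U$. This links $u$ to $w$, and $u'$ is linked to $w$ in the same way.

If $u$ and $u'$ are super-additive, so is $w$. Let $S$ and $T$ be disjoint. If $S\cup T$ has been treated, so have $S$ and $T$. Otherwise $v_{S\cup T}=u_{S\cup T}\geq u_S+u_T\geq v_S+v_T$. Thus $v\in U_{sa}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let a ranking criterion, on $U$ or on $U_{sa}$, satisfy SR, and let $\alpha,\beta\in\Delta$.
\begin{enumerate}
\item[(i)] If $u$ and $u'$ agree on $D(\alpha,\beta)$, then $\alpha\succsim_u\beta\iff\alpha\succsim_{u'}\beta$.
\item[(ii)] If $\gamma\geq0$ vanishes on $\up D(\alpha,\beta)$, and $\alpha+\gamma,\beta+\gamma\in\Delta$, then $\alpha\succsim_u\beta\iff\alpha+\gamma\succsim_u\beta+\gamma$.
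\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply SR along the sequence of Lemma \ref{lem:path}. Taking $u'=\zero$ shows that two collections are indifferent if they differ only at patterns of valuation $0$.

For (ii), let $v$ equal $u$ on $\up D(\alpha,\beta)$ and $0$ elsewhere. This is a valuation, super-additive if $u$ is. By (i), both comparisons may be made under $v$. By the preceding observation, $\alpha\sim_v\alpha+\gamma$ and $\beta\sim_v\beta+\gamma$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:cont} and \ref{prop:domain}}

Clearly $\ddot m$ satisfies SI and EV. Put $b=m-\ddot m$. Then EV says that $b(u,\lambda e_S)=0$. Given this, if $u,u'$ differ only at $S$, SI applied to $\alpha$ and $\beta=\alpha_Se_S$ yields $b(u,\alpha)=b(u',\alpha)$. This proves that $b$ has the stated form. The converse is immediate.

For a measure, $b(\zero,\cdot)=0$, so $b=0$ if every valuation is linked to $\zero$. By Lemma \ref{lem:path}, this proves Proposition \ref{prop:cont}. If some valuation in $V$ is not linked to $\zero$, fix $S\neq T$. Then $b(u,\alpha)=\alpha_S\alpha_T\,[u\text{ is not linked to }\zero]$ gives a second measure. \qed

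\subsection{Proof of Theorems \ref{th:main} and \ref{th:poset}}

A measure of Möbius type plainly satisfies SR, ET and IM. For the converse, we first extend equal treatment from sure patterns to all probabilities:
\begin{equation}\tag{E}\label{E}
\lambda e_S\sim_{c\one}\lambda e_T\qquad\text{for all }S,T\in Q,\ \lambda\in[0,1],\ c\geq0 .
\end{equation}
We then show that equally valued patterns can be merged, and that there is a constant rate of exchange between any two values.

Two facts are used repeatedly. Let $s,t\geq0$ and $s+t\leq1$. By IM,
\begin{equation}\label{sandwich}
S\leq T\quad\Longrightarrow\quad(s+t)e_S\precsim_u se_S+te_T\precsim_u(s+t)e_T .
\end{equation}
By Lemma \ref{lem:local}(ii), if $X\not\geq S$ and $X\not\geq T$, then
\begin{equation}\label{subst}
se_S\succsim_u se_T\iff se_S+te_X\succsim_u se_T+te_X .
\end{equation}

\begin{lemma}\label{lem:E}
Under (C1) and (C2), a measure satisfying SR, ET and IM satisfies \eqref{E}.
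\end{lemma}

\begin{proof}
Fix $c$. All comparisons are made under $c\one$. Write $S\simeq T$ if $\lambda e_S\sim\lambda e_T$ for all $\lambda$. This is an equivalence relation. By ET, all unit vectors lie in one indifference class. Call a pair $\{S,T\}$ \textit{flat} if $\lambda e_S+(1-\lambda)e_T$ lies in this class for all $\lambda$. Comparable pairs are flat, by \eqref{sandwich}. By \eqref{subst},
\begin{equation}\label{star}
\text{if }X\not\geq S,\ X\not\geq T\text{ and }\{S,X\}\text{ is flat, then}\quad\{T,X\}\text{ is flat}\iff S\simeq T .
\end{equation}

\textbf{Step 1.} \textit{Non-minimal patterns in the same component are equivalent.} By \eqref{star}, $S\simeq T$ whenever some $X$ satisfies $X<S$ and $X<T$. Label each non-minimal pattern with its own class. Label each minimal pattern with the common class of the patterns strictly above it; there are such patterns by (C1). If $S<T$, then $S$ and $T$ have the same label: this holds by definition if $S$ is minimal, and otherwise there is $X<S<T$. So the label is constant on each component.

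\textbf{Step 2.} \textit{All non-minimal patterns are equivalent.} Take two distinct components. By (C1), the first contains non-minimal patterns $S<T$, and the second contains non-minimal patterns $S'<T'$. Put $f(s)=m(c\one,se_T)$ and $g(s)=m(c\one,se_{T'})$, and let $\sigma(s)\in\{-1,0,1\}$ be the sign of $f(s)-g(s)$.

Let $s,t\geq0$ with $s+t\leq1$, and let $\gamma=se_{T'}+te_T$. By Step 1, \eqref{sandwich} and \eqref{subst},
\begin{align*}
se_T+te_S&\sim(s+t)e_T, & se_{T'}+te_S&\sim\gamma,\\
te_T+se_{S'}&\sim\gamma, & te_{T'}+se_{S'}&\sim(s+t)e_{T'} .
\end{align*}
By \eqref{subst} with $X=S$, the first line shows that $f(s+t)-m(c\one,\gamma)$ has sign $\sigma(s)$. By \eqref{subst} with $X=S'$, the second shows that $m(c\one,\gamma)-g(s+t)$ has sign $\sigma(t)$. Therefore
\[
\sigma(s)=\sigma(t)\quad\Longrightarrow\quad\sigma(s+t)=\sigma(s).
\]
Hence $\sigma(k/n)=\sigma(1/n)=\sigma(1)=0$ for $1\leq k\leq n$, the last equality by ET. The functions $f$ and $g$ are non-decreasing by IM, and they agree on the rationals. So they agree at every point of $(0,1)$ where $f$ is continuous, and thus outside a countable set. Every $\lambda\in(0,1]$ is the sum of two positive numbers outside that set, so $\sigma(\lambda)=0$. Thus $T\simeq T'$.

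\textbf{Step 3.} \textit{Some minimal pattern is equivalent to the non-minimal ones.} Take $R$ and $X$ as in (C2). We first show that $X$ can be chosen so that there is a non-minimal $W$ with $X\not\geq W$ and $\{W,X\}$ flat. Take non-minimal patterns $S<T$.
\begin{itemize}
\item If $S\not\geq R$, replace $X$ by $S$ and let $W=T$.
\item If $S\geq R$, then $X\not\geq S$, and we let $W=S$. If $S\geq X$, the pair $\{X,S\}$ is comparable, hence flat. If not, it is flat by \eqref{star}, since $\{T,S\}$ is flat and $T\simeq X$.
\end{itemize}
Now take $Y>R$. The pair $\{Y,R\}$ is flat, $Y\simeq X$, and $R$ is above neither $Y$ nor $X$. So $\{X,R\}$ is flat by \eqref{star}. Since $\{W,X\}$ is also flat, and $X$ is above neither $R$ nor $W$, \eqref{star} gives $R\simeq W$.

\textbf{Step 4.} \textit{So is every other minimal pattern $R'$.} Take $Y'>R'$. The pair $\{Y',R'\}$ is flat, $Y'\simeq R$, and $R'$ is above neither $Y'$ nor $R$. So $\{R,R'\}$ is flat. Since $\{Y,R\}$ is flat, and $R$ is above neither $R'$ nor $Y$, \eqref{star} gives $R'\simeq Y$.
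\end{proof}

\begin{lemma}\label{lem:merge}
Assume (C3), and let a ranking criterion satisfy SR, IM and \eqref{E}. Then, under any valuation, moving probability between two equally valued patterns yields an indifferent collection.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(i) and \eqref{E}, it suffices to show that, under $c\one$, every $\alpha$ is indifferent to $|\alpha|e_T$ for some $T$. Call a pair of distinct patterns $\{S,T\}$ \textit{mergeable} if $se_S+te_T\sim(s+t)e_T$ for all $s,t\geq0$ with $s+t\leq1$. By \eqref{E}, this is symmetric in $S$ and $T$. Comparable pairs are mergeable by \eqref{sandwich} and \eqref{E}. By \eqref{subst} and \eqref{E},
\begin{equation}\label{mergeable}
\text{if }X\not\geq S,\ X\not\geq T\text{ and }\{S,X\}\text{ is mergeable, then so is }\{T,X\}.
\end{equation}
A non-maximal $X$ is mergeable with every other $T$: either $T<X$, or \eqref{mergeable} applies with any $S>X$. If $Q$ has a greatest element, this covers all pairs. Otherwise, take $X$ and $Y$ as in (C3). The pair $\{Y,X\}$ is mergeable, so by \eqref{mergeable} $\{T,X\}$ is mergeable for every maximal $T\neq X$. For two distinct maximal patterns $S,T$ other than $X$, the pattern $T$ is above neither $X$ nor $S$, so \eqref{mergeable} leads from $\{X,T\}$ to $\{S,T\}$. Thus all pairs are mergeable.

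Suppose that the support of $\alpha$ has at least two elements. Let $T$ be maximal in the support, and let $S$ be maximal among its remaining elements. No other element of the support lies in $\up\{S,T\}$. By Lemma \ref{lem:local}(ii), replacing $\alpha_Se_S+\alpha_Te_T$ by $(\alpha_S+\alpha_T)e_T$ yields an indifferent collection, with the same total mass and a smaller support. We conclude by induction.
\end{proof}

Let $\Theta=\{(s,t)\in\R_+^2:s+t\leq1\}$. Given $0\leq x\leq y$ and an up-set $F$ with $\emptyset\neq F\neq Q$, let $u^F$ be the valuation equal to $y$ on $F$ and to $x$ elsewhere.

\begin{lemma}\label{lem:two}
Under the hypotheses of Lemma \ref{lem:merge}, let $|Q|\geq3$ and $0\leq x\leq y$. There is a complete and transitive relation $\succsim_{xy}$ on $\Theta$ with the following properties, whenever the points involved lie in $\Theta$.
\begin{enumerate}
\item[(i)] For every $F$ as above, $\alpha\succsim_{u^F}\beta$ if and only if $(\alpha(Q\setminus F),\alpha(F))\succsim_{xy}(\beta(Q\setminus F),\beta(F))$.
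\item[(ii)] $(s,t+h)\succsim_{xy}(s+h,t)\succsim_{xy}(s,t)$ for $h\geq0$.
\item[(iii)] $z\succsim_{xy}z'\iff z+w\succsim_{xy}z'+w$ for $w\in\R_+^2$.
\item[(iv)] Let $T$ be maximal, $S\neq T$, $u_S=x$ and $u_T=y$. If $t\leq\alpha_S$ and $(\alpha_S,0)\sim_{xy}(0,t)$, then $\alpha\sim_u\alpha-\alpha_Se_S+te_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:merge}, each $F$ defines a relation on $\Theta$ in this way. We show that it does not depend on $F$. If $F\subseteq F'$, take $R\notin F'$ and $T\in F$. The valuations $u^F$ and $u^{F'}$ agree at $R$ and $T$, so by Lemma \ref{lem:local}(i) they rank the collections $se_R+te_T$ identically. In general, $F$ and $F'$ contain maximal patterns $T$ and $T'$, and
\[
F\supseteq\{T\}\subseteq\{T,T'\}\supseteq\{T'\}\subseteq F'.
\]
All these sets are up-sets, and they differ from $Q$ because $|Q|\geq3$.

(ii) By (C3), there are $R<T$ with $T$ maximal. Take $F=\{T\}$ and apply IM to the collections $se_R+te_T$.

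(iii) Let $R,S,T$ be the first three patterns of the increasing list, and let $F=Q\setminus\{R,S\}$ and $F'=Q\setminus\{R\}$. Write $z=(s,t)$ and $z'=(s',t')$. Under $u^F$, by Lemma \ref{lem:local}(ii), adding $he_R$ does not affect the comparison of $se_S+te_T$ with $s'e_S+t'e_T$. This proves (iii) for $w=(h,0)$. By Lemma \ref{lem:local}(i), the comparison of
\[
se_R+he_S+te_T\qquad\text{with}\qquad s'e_R+he_S+t'e_T
\]
is the same under $u^F$ and $u^{F'}$. So translating by $(0,h)$ has the same effect as translating by $(h,0)$. Composing the two kinds of translation gives (iii).

(iv) By Lemma \ref{lem:local}(i), we may replace $u$ by $u^{\{T\}}$. Apply (i), and (iii) with $w=(\alpha(Q\setminus\{S,T\}),\alpha_T)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let a relation $\succsim$ on $\Theta$ be represented by a function $G:\Theta\to\R$, and satisfy (ii) and (iii) of Lemma \ref{lem:two}. Then it is total indifference, or it is represented by $(s,t)\mapsto\rho s+t$ for a unique $\rho\in[0,1]$.
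\end{lemma}

\begin{proof}
Subtracting $\min(z,z')$ from $z$ and $z'$ shows that the sign of $G(z)-G(z')$ depends only on $d=z-z'$. Denote it by $\sigma(d)$. Cutting the segment from $z'$ to $z$ into $n$ equal parts gives $\sigma(d)=\sigma(d/n)$. Since $\Theta-\Theta$ is a neighbourhood of $0$, this identity extends $\sigma$ uniquely to $\R^2$. Compare $z$, $z+d/n$ and $z+(d+d')/n$, for $z$ interior to $\Theta$ and $n$ large. We see that $\sigma(d),\sigma(d')\geq0$ implies $\sigma(d+d')\geq0$. Also $\sigma(-d)=-\sigma(d)$. So setting $d\succsim d'$ when $\sigma(d-d')\geq0$ extends $\succsim$ to a complete, transitive and translation-invariant relation on $\R^2$. By (ii), $(0,t)\succsim(t,0)\succsim0$ for all $t\geq0$.

Suppose that $(0,t)\sim0$ for some $t>0$. The same then holds for all integer multiples of $t$, and by monotonicity for all $t$. It follows that $(t,0)\sim0$ for all $t$, and the relation is total indifference.

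Otherwise $(0,t)\succ0$ for all $t>0$. Each $d=(s,t)$ is ranked between $(0,t-|s|)$ and $(0,t+|s|)$. Hence there is a unique real number $\ell(d)$ such that $(0,r)\prec d$ for $r<\ell(d)$, and $(0,r)\succ d$ for $r>\ell(d)$. By translation invariance, $\ell$ is additive. Moreover $\ell(0,t)=t$, and $0\leq\ell(s,0)\leq s$ for $s\geq0$. A monotone additive function on $\R$ is linear, so $\ell(s,t)=\rho s+t$ with $\rho\in[0,1]$. By construction, $\ell(d)>\ell(d')$ implies $d\succ d'$.

It remains to show that $\ell(d)=0$ implies $d\sim0$. If not, after changing its sign and dividing it by a large integer, we may assume that $d\succ0$ and that $d$ is as small as we wish. Fix $z$ interior to $\Theta$. As $r$ ranges over a small interval, the open intervals
\[
\big(G(z+(0,r)),\ G(z+(0,r)+d)\big)
\]
are non-empty and pairwise disjoint. There are uncountably many of them, which is impossible. The uniqueness of $\rho$ is clear.
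\end{proof}

\begin{lemma}\label{lem:phi}
Assume (C3) and $|Q|\geq3$. A measure satisfying SR, IM and \eqref{E} is of Möbius type, and $\phi$ is unique up to a positive factor.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(i) and \eqref{E}, whether $e_S\sim_u0$ depends only on the number $u_S$. Call this number \textit{null} if the indifference holds. The number $0$ is null.

Each $\succsim_{xy}$ has a numerical representation, derived from $m$, so Lemma \ref{lem:linear} applies. The relation $\succsim_{xy}$ is total indifference exactly when $y$ is null, and then $x$ is null too. If $y$ is not null, let $\rho(x,y)$ be the coefficient given by Lemma \ref{lem:linear}. Then $\rho(x,y)>0$ if and only if $x$ is not null, and $\rho(y,y)=1$ by \eqref{E}.

Let $u\in U$, let $y$ be its largest value, and let $T$ be a maximal pattern with $u_T=y$. Apply Lemma \ref{lem:two}(iv) successively to each $S\neq T$. If $y$ is null, we get $\alpha\sim_u\alpha_Te_T\sim_u0$ for all $\alpha$. If not, we get
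\[
\alpha\sim_u\Big(\sum_{S\in Q}\rho(u_S,y)\,\alpha_S\Big)e_T .
\]
By Lemma \ref{lem:local}(i), the collections $te_T$ are ranked under $u$ as the points $(0,t)$ are under $\succsim_{yy}$, that is, strictly increasingly in $t$. So $\succsim_u$ is represented by $\sum_S\rho(u_S,y)\alpha_S$.

Let $x\leq y\leq z$, with $y$ not null. Let $R,S$ be the first two patterns of the increasing list, and write valuations along this list. Under $(x,y,y,\dots,y)$ we have $e_R\sim\rho(x,y)e_S$. By Lemma \ref{lem:local}(i), this also holds under $(x,y,z,\dots,z)$. Hence
\begin{equation}\label{cocycle}
\rho(x,z)=\rho(x,y)\,\rho(y,z).
\end{equation}
If every number is null, take $\phi=0$. Otherwise fix a non-null $y_0$, and put $\phi(x)=\rho(x,z)/\rho(y_0,z)$ for any $z\geq\max(x,y_0)$. By \eqref{cocycle}, this does not depend on $z$, and $\rho(x,y)=\phi(x)/\phi(y)$ whenever $x\leq y$ and $y$ is not null. The function $\phi$ vanishes exactly at the null numbers, and it is non-decreasing because $\rho\leq1$. It gives the required representation. Any representing function has the same zeros and the same ratios, which proves uniqueness.
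\end{proof}

We can now prove Theorem \ref{th:poset}.

\begin{ifpart}
Condition (C1) implies $|Q|\geq3$. Apply Lemmas \ref{lem:E} and \ref{lem:phi}.
\end{ifpart}

\begin{onlyifpart}
In each case we exhibit a measure that satisfies SR, ET and IM and is not of Möbius type.

\medskip
\textit{(C1) fails.} Let $C$ be a component with no chain of three patterns. Let $m(u,\alpha)=\sum_Su_Sg_S(\alpha_S)$, where
\[
g_S(t)=\begin{cases}
[t=1]&\text{if $S\in C$ is minimal},\\
[t>0]&\text{if $S\in C$ is not minimal},\\
t&\text{if }S\notin C.
\end{cases}
\]
This measure satisfies SI, hence SR, and $m(u,e_S)=u_S$ gives ET. For IM, only a move from $S$ to $T>S$ inside $C$ needs checking. Here $S$ is minimal and $T$ is not. The move loses $u_S$ only if $\alpha_S=1$, and it then gains $u_T\geq u_S$. For $R\in C$ minimal, $0\sim_{\one}\frac12e_R\prec_{\one}e_R$. So $m$ is not of Möbius type.

\medskip
\textit{(C1) holds and (C2) fails.} Let $M$ be the set of minimal patterns. Then $Q\setminus M$ is a non-empty up-set, and each of its elements is above all of $M$. Let
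\[
m(u,\alpha)=\ddot m(u,\alpha)+\Big[\sum_{S\notin M}u_S\alpha_S>0\Big]+\sum_{R\in M}[u_R>0\text{ and }\alpha_R=1].
\]
Since $m(u,e_S)=u_S+[u_S>0]$, ET holds.

For IM, note that at most one bracket equals $1$. If the first does, it still does after any of the moves in IM. If $\alpha=e_R$ with $R\in M$ and $u_R>0$, any such move makes the first bracket equal to $1$.

For SR, let $u,u'$ differ only at $S$. If $S\in M$, or if $u_S$ and $u'_S$ are both positive, then $m(u',\alpha)-m(u,\alpha)$ depends on $\alpha$ only through $\alpha_S$. Otherwise $u$ and $u'$ both vanish on $M$. At both valuations we then have $m=\ddot m+[\ddot m>0]$, which ranks collections as $\ddot m$ does. So SR holds.

For $R\in M$ and $T\notin M$, $\frac12e_R\prec_{\one}\frac12e_T$. So $m$ is not of Möbius type.

\medskip
\textit{(C3) fails.} There are at least two maximal patterns, and each is above all non-maximal ones. Let $n(u,\alpha)$ be the number of maximal $T$ with $u_T\alpha_T>0$, and let
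\begin{equation}\label{exC3}
m(u,\alpha)=\ddot m(u,\alpha)+\max\{n(u,\alpha)-1,0\}.
\end{equation}
This measure satisfies EV, hence ET. It satisfies IM, because the moves in IM never take probability away from a maximal pattern.

For SR, let $u,u'$ differ only at $S$, with $u_S<u'_S$, and fix $\alpha_S$. We have $n(u,\alpha)=n(u',\alpha)$ unless $S$ is maximal, $\alpha_S>0$ and $u_S=0$. In that case $u$ vanishes at all non-maximal patterns, so $n(u,\alpha)=0$ if and only if $m(u,\alpha)=0$. Therefore
\[
m(u',\alpha)=u'_S\alpha_S+m(u,\alpha)+[m(u,\alpha)>0].
\]
In all cases, for fixed $\alpha_S$, $m(u',\alpha)$ is a strictly increasing function of $m(u,\alpha)$. So SR holds.

For distinct maximal $T$ and $T'$, $\frac12e_T+\frac12e_{T'}\succ_{\one}e_T$. So $m$ is not of Möbius type. \qed
\end{onlyifpart}

For $Q=2^A\setminus\{\emptyset\}$, (C1) fails if $J\leq2$. If $J\geq3$, all three conditions hold, with $R=\{a_1\}$ and $X=\{a_2,a_3\}$ in (C2). This gives Theorem \ref{th:main}, except for independence.

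\subsubsection*{Independence}

Let $J\geq3$. Under a measure of Möbius type, all collections with $|\alpha|=1$ are indifferent at the valuation $\one$. Each measure below fails this and satisfies two of the principles, so it violates the third.
\begin{itemize}
\item The measure $\max_Su_Sp_S$, considered by Bardier, satisfies ET and IM.
\item The measure $\sum_S|S|\,u_S\alpha_S$ satisfies SR and IM.
\item The measure $\big(\sum_S(u_S\alpha_S)^2\big)^{1/2}$ satisfies SR and ET.
\end{itemize}
It also matters in Theorem \ref{th:main} that the rankings come from a measure. Ranking by $\ddot m$, and breaking ties by $\sum_Su_S^2\alpha_S$, satisfies the three principles. If $u_S=1$ and $u_A=2$, this criterion gives $\lambda e_A\prec_u e_S$ for $\lambda<\frac12$ and $\lambda e_A\succ_u e_S$ for $\lambda\geq\frac12$, so it has no linear representation.

\subsection{Proof of Theorem \ref{th:ev}}

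\textit{(iii) implies (i).} The criterion induced by $\ddot m$ satisfies the three principles. Take any criterion that does. If $|Q|=1$, OEV is the conclusion. Let $|Q|\geq3$. OEV implies \eqref{E}, so Lemmas \ref{lem:merge} and \ref{lem:two} apply; neither uses a numerical representation. Let $u\neq\zero$, let $y$ be its largest value, and let $T$ be a maximal pattern with $u_T=y$. By OEV, $(s,0)\sim_{xy}(0,sx/y)$ for $x\leq y$. Applying Lemma \ref{lem:two}(iv) to each $S\neq T$ gives
\begin{equation}\label{reduce}
\alpha\sim_u\frac{\ddot m(u,\alpha)}{y}\,e_T .
\end{equation}
By OEV, $\ddot m(u,\cdot)$ represents $\succsim_u$.

\textit{(i) implies (ii).} EV implies OEV, so a measure satisfying SR, EV and IM ranks as $\ddot m$ does. For $u\neq\zero$ it thus satisfies \eqref{reduce}, and EV gives $m(u,\alpha)=\ddot m(u,\alpha)$.

\textit{(ii) implies (iii).} If (C3) fails, the measure \eqref{exC3} contradicts (ii). If (C3) holds and $|Q|=2$, then $Q$ is a chain $R<T$. Write $u=(x,y)$ and $\alpha=(s,t)$, and let
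\[
m(u,\alpha)=xs+yt+\kappa st,\qquad\kappa=\min(x,y-x).
\]
This measure differs from $\ddot m$ and satisfies EV. It satisfies IM because $y+\kappa s\geq x+\kappa t\geq0$. For fixed $s$, it is strictly increasing in $t$ if $y>0$, and constant if $y=0$. For fixed $t$, it is strictly increasing in $s$ if $x>0$, and constant if $x=0$. So it satisfies SR, and again (ii) fails. \qed

\subsection{Proof of Corollary \ref{cor:scale}}

The ``only if'' parts are immediate. In each ``if'' part, the hypotheses imply SR and ET, so Theorem \ref{th:main} provides a function $\phi$. In each case $u_S>u_T$ implies $e_S\succ_u e_T$, so $\phi$ is strictly increasing.

(i) Let $R,S$ be the first two patterns of the increasing list, and let $u=(0,\frac12,1,\dots,1)$. Then $e_S\sim_u\lambda e_A+(1-\lambda)e_R$, where $\lambda=\phi(\frac12)/\phi(1)\in(0,1)$. By IS, this also holds under $2hu+t\one$, for all $h>0$ and $t\geq0$. With $\theta=(1-\lambda)/\lambda$, we obtain
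\[
\phi(t+2h)-\phi(t+h)=\theta\,\big(\phi(t+h)-\phi(t)\big).
\]
Taking $h=1$, the increments of $\phi$ on $[0,1],\dots,[3,4]$ are proportional to $1,\theta,\theta^2,\theta^3$. Taking $h=2$ and $t=0$ gives $\theta^2+\theta^3=\theta(1+\theta)$, so $\theta=1$. Thus $\phi(nh)=n\phi(h)$ for all positive integers $n$. So $\phi$ is linear on the rationals and, being monotone, everywhere.

(ii) Let $u_S=x<y=u_A$. Then $e_S\sim_u(\phi(x)/\phi(y))e_A$, and the assumed instances of EV give $x=y\,\phi(x)/\phi(y)$. So $\phi$ is linear. Then \eqref{reduce} holds with $T=A$, and $m=\ddot m$.

(iii) Let $T\neq S$. By SI, changing $u_T$ has the same effect on $m(u,\lambda e_S)$ as on $m(u,e_S)=u_S$, that is, none. By Lemma \ref{lem:path}, we can write $m(u,\lambda e_S)=f_S(u_S,\lambda)$. Applying SI along a sequence from $\zero$ to $u$ gives $m(u,\alpha)=\sum_Sf_S(u_S,\alpha_S)$. Since $m$ is of Möbius type, $m(c\one,\alpha)$ depends on $\alpha$ only through $|\alpha|$. So $f_S=f$ does not depend on $S$, and $f(c,s+t)=f(c,s)+f(c,t)$ whenever $s+t\leq1$. As $f(c,\cdot)$ is non-decreasing and $f(c,1)=c$, we get $f(c,\lambda)=c\lambda$. \qed

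\subsection{Proof of Proposition \ref{prop:sa}}

Let $m$ satisfy the three principles; the converse is clear. For $a\in A$, let $Q_a=\{S\in Q:a\in S\}$. No two members of this up-set are disjoint, so every valuation on $Q_a$, extended by $0$, is super-additive. Extending valuations and collections by $0$, we obtain from $m$ a measure on $Q_a$ that satisfies the three principles. We claim that it satisfies \eqref{E}.

Fix $c\geq0$. All members of $Q_a$ other than $\{a\}$ lie strictly above $\{a\}$, so they are equivalent by \eqref{star}, whose derivation did not use (C1) or (C2). It remains to treat the singleton. Number the axioms so that $a=a_1$, and write $1$, $12$, \dots\ for $\{a_1\}$, $\{a_1,a_2\}$, \dots\ Let
\[
v=c\one_{Q_{a_1}}+c\one_{\up\{23\}} .
\]
This is a sum of super-additive valuations, and $v_1=v_{12}=v_{13}=v_{23}=c$. The patterns $13$ and $23$ are equivalent in $Q_{a_3}$, so $te_{13}\sim_vte_{23}$ for all $t$, by Lemma \ref{lem:local}(i). By \eqref{subst}, \eqref{sandwich} and ET,
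\[
\lambda e_1+(1-\lambda)e_{23}\ \sim_v\ \lambda e_1+(1-\lambda)e_{13}\ \sim_v\ e_1\ \sim_v\ e_{12}.
\]
Under $c\one_{Q_{a_2}}$, IM places $\lambda e_{12}+(1-\lambda)e_{23}$ between $e_2$ and $e_A$, so by ET it is indifferent to $e_{12}$. By Lemma \ref{lem:local}(i), this indifference also holds under $v$. Hence
\[
\lambda e_1+(1-\lambda)e_{23}\ \sim_v\ \lambda e_{12}+(1-\lambda)e_{23}.
\]
Since $23$ contains neither $1$ nor $12$, \eqref{subst} gives $\lambda e_1\sim_v\lambda e_{12}$. By Lemma \ref{lem:local}(i), the same holds under $c\one_{Q_{a_1}}$. This proves the claim.

Each $Q_a$ has a greatest element and at least four elements, so Lemma \ref{lem:phi} provides a function $\phi_a$. For $a\neq a'$, both $Q_a$ and $Q_{a'}$ contain the patterns $\{a,a'\}<A$. By Lemma \ref{lem:local}(i), $\phi_a$ and $\phi_{a'}$ represent the same rankings of the collections supported on these two patterns. So they have the same zeros and the same ratios, and we may take all the $\phi_a$ equal to one function $\phi$.

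Finally, let $u\in U_{sa}$ and $\alpha\in\Delta$. Put $\rho_S=\phi(u_S)/\phi(u_A)$ if $\phi(u_A)>0$, and $\rho_S=0$ otherwise. For $S\neq A$, we have
\[
\alpha\sim_u\alpha-\alpha_Se_S+\rho_S\alpha_Se_A .
\]
Indeed, choose $a\in S$. By Lemma \ref{lem:local}, we may delete the probability that the two collections put outside $Q_a$, and set $u$ to $0$ there. The representation on $Q_a$ then applies. Doing this for each $S\neq A$ turns $\alpha$ into an indifferent multiple of $e_A$ without changing $\sum_S\phi(u_S)\alpha_S$. By Lemma \ref{lem:local}(i) and the representation on any $Q_a$, the collections $te_A$ are ranked by $\phi(u_A)t$. So $m$ is of Möbius type. \qed

\begin{thebibliography}{99}

\bibitem[Bardier(2025)]{bardier}
Bardier, P., 2025. The probability of satisfying axioms: a non-binary perspective on economic design. arXiv:2502.13850.

\bibitem[Debreu(1954)]{debreu}
Debreu, G., 1954. Representation of a preference ordering by a numerical function. In: Thrall, R.M., Coombs, C.H., Davis, R.L. (Eds.), \textit{Decision Processes}. Wiley, 159--165.

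\bibitem[Fishburn(1978)]{fishburn}
Fishburn, P.C., 1978. On Handa's ``New theory of cardinal utility'' and the maximization of expected return. \textit{Journal of Political Economy} 86, 321--324.

\bibitem[Grabisch(2016)]{grabisch}
Grabisch, M., 2016. \textit{Set Functions, Games and Capacities in Decision Making}. Springer.

\bibitem[Kahneman and Tversky(1979)]{kt}
Kahneman, D., Tversky, A., 1979. Prospect theory: an analysis of decision under risk. \textit{Econometrica} 47, 263--291.

\bibitem[Machina(1989)]{machina}
Machina, M.J., 1989. Dynamic consistency and non-expected utility models of choice under uncertainty. \textit{Journal of Economic Literature} 27, 1622--1668.

\bibitem[Mitra and Ozbek(2010)]{mitra}
Mitra, T., Ozbek, M.K., 2010. On representation and weighted utilitarian representation of preference orders on finite utility streams. CAE Working Paper 10-05, Cornell University.

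\bibitem[Mononen(2023)]{mononen}
Mononen, L., 2023. Expected utility without linearity: distinguishing between prospect theory and cumulative prospect theory. SFB 1283 Preprint 23052, Bielefeld University.

\bibitem[Pathak and S\"onmez(2013)]{pathak}
Pathak, P.A., S\"onmez, T., 2013. School admissions reform in Chicago and England: comparing mechanisms by their vulnerability to manipulation. \textit{American Economic Review} 103, 80--106.

\bibitem[Rota(1964)]{rota}
Rota, G.-C., 1964. On the foundations of combinatorial theory I. Theory of M\"obius functions. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} 2, 340--368.

\end{thebibliography}

\end{document}
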